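\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{definition}[dfn]{Definition}
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{example}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\<{\langle}
\def\>{\rangle}
\def\dist{\operatorname{dist}}
\def\Sym{\operatorname{Sym}}

\begin{document}

\title[Constructibility of quasihomomorphisms]{A short proof of constructibility of quasihomomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fujiwara and Kapovich that every quasihomomorphism to a discrete group is constructible. The proof uses one elementary estimate for images of relations, applied three times. A variation of the argument makes the theorem quantitative.
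\end{abstract}

\maketitle

\section{Introduction}

Consider an arbitrary group $G$ and a discrete group $H$ with a proper left-invariant metric $d$, so that bounded subsets of $H$ are finite. The {\em defects} of a map $f: G\to H$ are the elements of the set
$$
D(f)=\{f(y)^{-1}f(x)^{-1}f(xy): x,y\in G\}.
$$
One calls $f$ a {\em quasihomomorphism} when this set is finite or, equivalently, when the distances $d(f(xy), f(x)f(y))$ are bounded.

Ulam \cite[Chapter 6]{Ulam} raised the problem of approximating such maps by homomorphisms. The examples of Brooks \cite{Brooks} show that this can be impossible already for $H=\Z$. Fujiwara and Kapovich \cite{FK} discovered that for every discrete target the failure is, virtually, confined to a central subgroup. Their work was later applied to group extensions by Heuer \cite{Heuer} and carried over to a class of quasi-quadratic maps by Moravec \cite{Moravec}. An analogue for real algebraic targets is due to Douba, Fournier-Facio, Hughes and Machado \cite{DFHM}. The precise statement uses the following notion from \cite{FK}.

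\begin{definition}\label{def:constructible}
Call a quasihomomorphism $f: G\to H$ {\em constructible} if one can find subgroups $G_o<G$ and $A<H_o<H$, and a quasihomomorphism $f_o: G_o\to H_o$, with these properties:

1. $G_o$ has finite index in $G$, and $f_o$ is at finite distance from $f|G_o$.

2. $A$ is finitely generated and central in $H_o$ (in particular, abelian).

3. The map $G_o\to H_o/A$ induced by $f_o$ is a homomorphism.
\end{definition}

The purpose of this note is to simplify the proof of

\begin{theorem}[Fujiwara--Kapovich {\cite[Theorem 1.2]{FK}}]\label{main}
All quasihomomorphisms from $G$ to $H$ are constructible.
\end{theorem}

The only earlier proof known to us is the original one \cite[\S\S 2.2, 2.3, 3.1]{FK}; its first half is also presented in \cite[Proposition 2.5]{Heuer}. It studies the subgroup $\Delta=\<D(f)\>$. Estimates for inverses and for conjugates show that $f(G)$ normalizes $\Delta$. This yields a homomorphism $G\to Out(\Delta)$ with finite image, whose kernel is $G_o$. Then $f|G_o$ is projected to the centralizer of $\Delta$, and a further computation shows that the result is a quasihomomorphism.

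Our proof needs no normalizer, automorphism group or projection. We apply $f$ letter by letter to words in the elements of $G$, and call a word {\em good} if the outcome commutes with all defects. Then $G_o$ consists of the elements represented by good words, and $f_o(g)$ is the outcome for a shortest good word representing $g$. The only estimate required is Lemma \ref{lem:rel}, which says that a short relation is sent to a short product of defects. Theorem \ref{main} is deduced from it in section \ref{sec:rigidity}, with no appeal to outside results. In section \ref{sec:bounds}, which is not needed for that proof, we obtain explicit bounds on the index of $G_o$ and on the distance from $f$ to $f_o$.

\begin{rem}
Several ingredients have earlier sources. That the elements $f(x)$ conjugate $D(f)$ in only finitely many ways is the key observation of \cite[\S 2.3]{FK}, and we use it too. Versions of Lemma \ref{lem:rel} appear in \cite[proof of Lemma 4.1]{Moravec} and \cite[Lemma 2.6]{DFHM}. The latter is derived from the conjugation estimate of \cite{FK}, whereas we argue in the opposite direction. The closest precedent for our $f_o$ is \cite[Lemma 5.1]{DFHM}. There a quasihomomorphism is moved into the identity component of an algebraic group by applying it letter by letter to words of bounded length, which are supplied by a quoted result on difference sets. What we add is that such a rewriting proves all of Theorem \ref{main}, and that for shortest good words the length bound is immediate.
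\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

From now on $f: G\to H$ is a quasihomomorphism,
$$
D=D(f), \qquad S=D\cup D^{-1}\cup\{1\},
$$
and $S^k$ is the finite set of products of $k$ elements of $S$.

Let $F$ be the free group with one generator $[x]$ for each $x\in G$. Its elements are called {\em words}, and $|w|$ is the length of a word $w$. Define two homomorphisms
$$
\pi: F\to G, \quad \pi([x])=x, \qquad\qquad \hat f: F\to H, \quad \hat f([x])=f(x).
$$
A word $w$ {\em represents} the element $\pi(w)$. It is a {\em relation} if $\pi(w)=1$.

\subsection{Images of relations}

\begin{lemma}\label{lem:rel}
If $w$ is a relation, then $\hat f(w)\in S^{|w|+2}$.
\end{lemma}

\begin{proof}
The defects of the pairs $(1,1)$, $(x,y)$ and $(x,x^{-1}y)$ give, respectively,
$$
f(1)^{-1}\in S, \qquad f(x)f(y)\in f(xy)S, \qquad f(x)^{-1}f(y)\in f(x^{-1}y)S.
$$
It follows by induction on length that every word $w$ satisfies
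$$
\hat f(w)\in f(\pi(w))\,S^{|w|+1}.
$$
Indeed, the first inclusion handles the empty word, and the other two allow us to add a letter $[x]^{\pm1}$ on the left at the cost of one factor $S$. If $w$ is a relation, then $f(\pi(w))=f(1)\in S$.
\end{proof}

\section{Constructibility of quasihomomorphisms}\label{sec:rigidity}

Call a word $w$ {\em good} if $\hat f(w)$ commutes with every element of $D$. The good words form a subgroup of $F$; let $G_o<G$ be its image under $\pi$. For each $g\in G_o$ choose a shortest good word $w_g$ representing $g$, and set
$$
f_o(g)=\hat f(w_g), \qquad H_o=\<f_o(G_o)\>, \qquad A=\<D(f_o)\><H_o.
$$
Theorem \ref{main} is contained in

\begin{theorem}\label{main1}
The map $f_o$ is a quasihomomorphism, and $G_o, H_o, A, f_o$ satisfy Definition \ref{def:constructible}.
\end{theorem}

\begin{proof}
{\bf Step 1: $G_o$ has finite index and the lengths $|w_g|$ are bounded.} Define the {\em color} of $x\in G$ to be the map
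$$
D\to H, \qquad s\mapsto f(x)^{-1}sf(x).
$$
Each value of this map is the $\hat f$-image of a relation $[x]^{-1}[b]^{-1}[a]^{-1}[ab][x]$, and so lies in $S^7$ by Lemma \ref{lem:rel}. Hence there are only finitely many colors.

If $x$ and $y$ have the same color, then $f(x)f(y)^{-1}$ commutes with $D$, i.e., the word $[x][y]^{-1}$ is good. Thus $G_ox=G_oy$, and $G_o$ has finite index. If, moreover, $y\in G_o$, then $[x][y]^{-1}w_y$ is a good word representing $x$, so $|w_x|\le |w_y|+2$. Fixing one $y\in G_o$ of each color that occurs in $G_o$, we obtain $L$ such that $|w_g|\le L$ for all $g\in G_o$.

\medskip
{\bf Step 2: The remaining properties.} For $g,h\in G_o$, apply Lemma \ref{lem:rel} to the relations $[g]^{-1}w_g$ and $w_h^{-1}w_g^{-1}w_{gh}$:
\begin{equation}\label{eq:two}
f(g)^{-1}f_o(g)\in S^{L+3}, \qquad f_o(h)^{-1}f_o(g)^{-1}f_o(gh)\in S^{3L+2}.
\end{equation}
So $f_o$ is at finite distance from $f|G_o$ and $D(f_o)$ is finite; in particular, $A$ is finitely generated. Since the words $w_g$ are good, $H_o$ commutes with $S$, and therefore with $A$. Finally, $f_o$ is a homomorphism modulo $A$, because $A$ contains its defects.
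\end{proof}

\begin{rem}
The subgroup $G_o$ turns out to be the one found in \cite{FK}. Indeed, $\hat f(\ker\pi)=\Delta$ by Lemma \ref{lem:rel} and the definition of defects. Hence $g\in G_o$ exactly when the coset $f(g)\Delta$ meets the centralizer of $\Delta$, i.e., when $f(g)$ induces an inner automorphism of $\Delta$.
\end{rem}

\section{Uniform bounds}\label{sec:bounds}

Step 2 applies to any subgroup of $G$ whose elements are represented by good words $w_g$ of length at most $L$. By using only products of the words $[x][y]^{-1}$, as in \cite[Lemma 5.1]{DFHM}, we can make $L$ explicit.

\begin{theorem}\label{thm:bounds}
Let $m=|D|$, $N=(2m+1)^{7m}$ and $C=\max_{s\in D}d(1,s)$. Then the data in Definition \ref{def:constructible} can be chosen so that
$$
|G:G_o|\le N, \qquad \sup_{g\in G_o} d(f(g),f_o(g))\le 5NC, \qquad D(f_o)\subset S^{12N}.
$$
\end{theorem}

\begin{proof}
Colors are maps $D\to S^7$, so there are at most $N$ of them. This time let $G_o$ be generated by the elements $xy^{-1}$, where $x$ and $y$ have the same color, and let $\ell$ be the word length on $G_o$ for this symmetric generating set. Elements of the same color lie in the same right coset of $G_o$, so $|G:G_o|\le N$.

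For two elements of $G_o$ of the same color, the values of $\ell$ differ by at most $1$. Thus $\ell$ takes at most $2N$ values. These are consecutive integers starting from $0$, so $\ell\le 2N-1$. Each generator is represented by a good word $[x][y]^{-1}$, and hence each $g\in G_o$ is represented by a good word $w_g$ of length at most $L=4N-2$. Set $f_o(g)=\hat f(w_g)$ and repeat Step 2. The bounds follow from \eqref{eq:two}, since $S^k$ lies in the ball of radius $kC$ about $1$.
\end{proof}

A bound on the index can also be read off from \cite{FK}, but the elements of $\Delta$ used there to correct $f$ are chosen with no control of their length. We end by showing that the order of growth $m\log m$ of $\log N$ is optimal for the index. The example uses Rolli's method \cite{Rolli} of summing an odd function over syllables.

\begin{example}
Let $K$ be the free product of $k$ copies of $\R$, and let $r:\R\to\Z$ be rounding towards zero. If the reduced form of $v\in K$ has syllables $a_1,\ldots,a_p$, with $a_j$ in the factor number $i_j$, put
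$$
q(v)=r(a_1)e_{i_1}+\cdots+r(a_p)e_{i_p}\in\Z^k.
$$
When two reduced forms are multiplied, some syllables cancel in pairs and at most one further pair merges. Since $r$ is odd and has defects in $\{0,\pm1\}$, the defects of $q$ lie in $\{0,\pm e_1,\ldots,\pm e_k\}$. The map $q$ is onto, and is equivariant for the permutation actions of the symmetric group $\Sym_k$. Therefore
$$
f: G=K\rtimes \Sym_k\to H=\Z^k\rtimes \Sym_k, \qquad f(\sigma v)=\sigma q(v),
$$
where $\sigma\in\Sym_k$ and $v\in K$, has at most $2k+1$ defects.

Take any $G_o,H_o,A,f_o$ as in Definition \ref{def:constructible}. Being generated by divisible groups, $K$ has no proper subgroups of finite index, so $K<G_o$. The group $H_o/A$ is finitely generated and virtually abelian, hence residually finite, and so $f_o(K)\subset A$. Let $\sigma\in G_o\cap\Sym_k$. Writing $\sim$ for a distance bounded independently of $v\in K$, we have
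$$
\sigma q(v)\sim f_o(\sigma v)\sim f_o(\sigma)f_o(v)=f_o(v)f_o(\sigma)\sim f_o(v)\sim q(v).
$$
Thus $\sigma$ has only finitely many conjugates under $\Z^k$, which forces $\sigma=1$. We conclude that $G_o=K$ and $|G:G_o|=k!$.
\end{example}

\end{document}
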